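\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\sym}{\mathfrak{sym}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Symmetries of singularly transitive distributions]{Symmetries of singularly transitive distributions via first integrals of abnormal extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

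\begin{document}

\begin{abstract}
We determine when controllability by regular abnormal extremal trajectories forces a distribution to have finite-dimensional symmetries. For odd rank we prove that this is always so, in the smooth category and modulo Cauchy characteristics, and we bound the dimension by $n4^n$ on an $n$-dimensional manifold. Exponential growth cannot be avoided. For even rank we show that in the real analytic category there is exactly one more obstruction, and that it does occur. This answers the question of Doubrov and Zelenko on removing the non-degeneracy assumption from their finiteness theorem, and shows that Problem V of Agrachev, as originally stated, has a negative answer. We also describe the obstruction to finiteness when arbitrary singular curves are allowed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Distributions and their symmetries}
Let $D$ be a distribution of rank $r<n$ on a connected $n$-dimensional manifold $M$. We use one letter for a subbundle and for its sections. A vector field $X$ is a \emph{symmetry} of $D$ if $[X,D]\subset D$. Symmetries form a Lie algebra $\sym(D)$, and $D$ is \emph{of finite type} if $\dim\sym(D)<\infty$.

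The symmetries that are sections of $D$ are the \emph{Cauchy characteristic fields}. They form an ideal $\ch(D)$, which is a module over functions and so is either zero or infinite-dimensional. Write $\bar X$ for the section $X \bmod D$ of $TM/D$. The sections $\bar X$, $X\in\sym(D)$, form a space isomorphic to $\sym(D)/\ch(D)$.

All objects are $C^\infty$ by default. When $D$ is said to be real analytic, symmetries are taken to be real analytic too.

\subsection{Abnormal extremals}\label{ss:abn}
Let $\pi\colon D^\perp\to M$ be the annihilator of $D$ in $T^*M$, let $\sigma$ be the canonical symplectic form, and set
\[
N(\lambda)=\ker\sigma|_{T_\lambda D^\perp},\qquad
\widetilde W_D=\{\lambda\in D^\perp:\lambda\ne0,\ N(\lambda)\neq 0\}.
\]
An \emph{abnormal extremal} is an absolutely continuous curve in $D^\perp$ that avoids the zero section and is almost everywhere tangent to $N$. Its projection to $M$ is an \emph{abnormal extremal trajectory}, or a \emph{singular curve}.

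Recall \cite{mont} that $\pi_*$ maps $N(\lambda)$ isomorphically onto the kernel of the form $\omega_\lambda=d\theta|_D$, where $\theta$ is any section of $D^\perp$ through $\lambda$. Thus $\widetilde W_D$ consists of all non-zero $\lambda$ if $r$ is odd. If $r$ is even, it is the zero set of the Pfaffian of $\omega_\lambda$, a polynomial of degree $r/2$ on each fiber.

\begin{df}
A point $\lambda\in\widetilde W_D$ is \emph{regular} if, near $\lambda$, the set $\widetilde W_D$ is a submanifold of codimension $0$ or $1$ in $D^\perp$, the restriction of $\pi$ to it is a submersion, and $\cA=N\cap T\widetilde W_D$ has constant rank. We denote the set of regular points by $\cR$ and its fibers by $\cR_q$. We put $E=\ker\sigma|_{T\cR}$ and $F=\ker\pi_*|_{T\cR}$.
\end{df}

By linear algebra, one of the following holds near each regular point:
\begin{enumerate}
\item[(a)] $\cR$ is open in $D^\perp$, and $E=\cA=N$;
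\item[(b)] $\cR$ is a hypersurface, $N\not\subset T\cR$, and $E=\cA$ has odd rank;
\item[(c)] $\cR$ is a hypersurface, $\cA=N$ has even rank, and $E\supset\cA$ has rank greater by one.
\end{enumerate}
So $E$ has locally constant rank. It is integrable because $\sigma$ is closed, and $E\cap F=0$ because $\pi|_\cR$ is a submersion.

\begin{df}\label{df:contr}
Let $\cW\subset\cR$ be open. A \emph{$\cW$-curve} is the projection of a curve lying in a leaf of $E|_\cW$. A \emph{$\cW$-orbit} is a class of points of $M$ joined to each other by concatenations of $\cW$-curves. We say that $D$ is \emph{$\cW$-controllable} if some $\cW$-orbit is open and dense.

A family of curves is \emph{locally transitive} on an open set $V$ if there is no function $\phi$ on a non-empty open set $U\subset V$, with $d\phi\neq0$, that is constant along all arcs of these curves contained in $U$.
\end{df}

If $E+F$ is bracket-generating on $\cW$, then $\cW$-curves are locally transitive on $\pi(\cW)$, since $\phi\circ\pi$ would be a first integral of $E+F$.

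In \cite{DZ26} an abnormal extremal is called regular if $\dim\cA$ takes its minimal value $m_D$ along it. Let $\cW$ be the set where this minimum is attained. It is an open subset of $\cR$, with the understanding, implicit in \cite{DZ26}, that it projects submersively to $M$. Since $\cA\subset E$, controllability by regular abnormal extremal trajectories in the sense of \cite{DZ26} implies $\cW$-controllability (see Subsection~\ref{ss:pairs}).

\subsection{Controllability and finiteness of type}
Agrachev \cite[Problem V]{agr} calls a distribution \emph{singular transitive} if any two points are joined by a concatenation of singular curves. He asks whether the symmetry group of such a distribution must be a finite-dimensional Lie group. The strongest result known to us is due to B.~Doubrov and I.~Zelenko.

\begin{thm}[{\cite[Theorem 4.4, Corollaries 4.7 and 4.8]{DZ26}}]\label{thm:DZ}
Suppose that $E+F$ is bracket-generating and that the term $E^0$ of the Freeman filtration of $(E,F)$ vanishes on an open set, as it does when $m_D=1$. Then $D$ is of finite type. For real analytic $D$ the first assumption may be replaced by controllability by regular abnormal extremal trajectories.
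\end{thm}

Here $E^0=\{X\in E^{-1}:[X,F]\subset E^{-1}+F\}$, where $E^{-1}$ is $\cA$ or $E$. The proof in \cite{DZ26} turns a quotient of $(E,F)$ into a non-degenerate generalized pseudo-product structure and extends to it the finiteness criterion of Tanaka \cite{tan}. This leaves three points open:
\begin{enumerate}
\item It is asked in \cite{DZ26} how the assumption $E^0=0$ can be refined or removed.
\item In the smooth category controllability alone is not used, and there is no bound for $\dim\sym(D)$ in terms of $n$.
\item Problem V concerns all singular curves, not only the regular ones.
\end{enumerate}

The aim of this paper is to treat all three. If $m_D$ is odd, in particular if $r$ is odd, we replace $E^0=0$ by the necessary condition $\ch(D)=0$. This works in the smooth category and under controllability alone (Theorem~\ref{thm:smooth} and Corollary~\ref{cor:odd}). For odd $r$ we also get $\dim\sym(D)\le(n-r)\binom{2n}{n}$.

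For even $m_D$ the same statement is false (Examples~\ref{ex:prod} and~\ref{ex:twelve}). So the answer to Problem V is negative, and the affirmative answer announced in the abstract of \cite{DZ26} does need an additional hypothesis. Theorem~\ref{thm:crit} gives the exact one: no two local symmetries are proportional modulo $D$ with a non-constant ratio. Arbitrary singular curves are treated in Theorem~\ref{thm:all}.

We do not use Tanaka prolongations. A symmetry gives a first integral of abnormal extremals, by the well-known Noether theorem of optimal control (see, e.g., \cite{torres}). This integral is linear on the fibers of $D^\perp$, which allows us to transport jets of symmetries along chains of trajectories. The idea of transporting jets along chains is borrowed from the method of Segre sets in CR geometry \cite{BER} and from degree bounds for Fano manifolds \cite{nadel,KMM}.

\section{First integrals of abnormal extremals}

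\subsection{Transport of jets}
For $X\in\sym(D)$ define a function on $D^\perp$ by $h_X(\lambda)=\lambda(X)$. It depends only on $\bar X$.

\begin{lem}\label{lem:noether}
The differential $dh_X$ vanishes on $N$ and on $E$.
\end{lem}
\begin{proof}
The cotangent lift $\hat X$ of $X$ satisfies $i_{\hat X}\sigma=-d(\lambda(X))$. Its flow preserves $\sigma$ and $D^\perp$, hence also $\widetilde W_D$. So $\hat X$ is tangent to $D^\perp$ and to $\cR$, and $\sigma(\hat X,\cdot)$ vanishes on the kernels of the restrictions of $\sigma$ to these manifolds.
\end{proof}

Thus $h_X|_\cR$ is constant on the leaves of $E$. Using foliation charts we see that if its $k$-jet vanishes at one point of a leaf, then it vanishes along the whole leaf. We now want to recover $\bar X$ from $h_X|_\cR$.

\begin{df}
A regular point $\lambda\in\cR_q$ is \emph{flat} if it is of type (c) and $\cR_q$ coincides near $\lambda$ with a hyperplane of $D_q^\perp$.
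\end{df}

At a flat point $r$ and $\rank\cA$ are even, and the Pfaffian on $D^\perp_q$ has a linear factor.

\begin{lem}\label{lem:loss}
Let $\lambda\in\cR_q$ be a point that is not flat. Then there is an integer $\ell=\ell(\lambda)$ such that for all $X\in\sym(D)$ and $k\ge0$
\[
j^{k+\ell}_\lambda(h_X|_\cR)=0\quad\Longrightarrow\quad j^k_q\bar X=0 .
\]
In cases \textup{(a)} and \textup{(b)} one can take $\ell=1$. Any open subset of $\cR$ without flat points has an open dense subset on which one can take $\ell=2$.
\end{lem}
\begin{proof}
Choose a local frame $\theta_1,\dots,\theta_{n-r}$ of $D^\perp$, with fiber coordinates $u=(u_i)$. Then $h_X=\sum u_if_i$, where $f_i=\theta_i(X)\circ\pi$. Since $\pi|_\cR$ is a submersion, it suffices to obtain each $f_i|_\cR$ near $\lambda$ by applying to $h_X|_\cR$ a linear differential operator of order at most $\ell$.

In case (a) we have $f_i=\partial h_X/\partial u_i$.

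In case (b) the spaces $N$ form a bundle along $\cR$, of rank $\rank\cA+1$, which is transversal to $\cR$. So along $\cR$ we can write $\partial/\partial u_i$ as the sum of a field $B_i$ tangent to $\cR$ and a section of $N$. By Lemma~\ref{lem:noether}, $f_i=B_i(h_X|_\cR)$.

In case (c), for any sections $B_1,\dots,B_p$ of $F$ we have
\[
B_1\cdots B_p\,h_X=\sum_i(B_1\cdots B_p\,u_i)\,f_i .
\]
Near $\lambda$ the fiber $\cR_q$ is both a $C^\infty$ hypersurface and a semialgebraic set, so it is analytic \cite[Proposition 8.1.8]{BCR}. Its germ lies in no hyperplane. Hence for some $\ell$ the vectors $B_1\cdots B_p\,u$, $p\le\ell$, span $\R^{n-r}$ at $\lambda$, and therefore at nearby points. We can then solve for the $f_i$.

Finally, $\ell=2$ suffices wherever the second fundamental form of the fiber is non-zero. This is an open condition. By analyticity it holds on a dense subset of $\cR_q$ near $\lambda$.
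\end{proof}

\begin{cor}\label{cor:step}
Let $\lambda,\lambda'$ lie in one leaf of $E$, and suppose that $\lambda'$ is not flat. If $X\in\sym(D)$ and $j^{k+\ell(\lambda')}_{\pi(\lambda)}\bar X=0$, then $j^k_{\pi(\lambda')}\bar X=0$.
\end{cor}
\begin{proof}
The jet of $h_X|_\cR$ of order $k+\ell(\lambda')$ vanishes at $\lambda$, hence at $\lambda'$. Apply Lemma~\ref{lem:loss}.
\end{proof}

\subsection{Abnormal vector fields}\label{ss:pairs}
Let $\Sigma\subset D^\perp$ be a submanifold on which $\pi$ is a submersion, and let $K\subset T\Sigma$ be a subbundle without non-zero vertical vectors. A \emph{$K$-pair} $(Y,\theta)$ consists of a vector field $Y$ and a section $\theta$ of $\Sigma$, defined on a connected open subset of $M$, such that $\theta_*Y\in K$.

Any non-vanishing local section $A$ of $K$ is, near each of its points, tangent to the image of some section $\theta$ through that point. Indeed, straighten $A$ and take an $n$-plane that contains $A$ and is transversal to the fiber. So every non-zero vector of $K$ is a value of $\theta_*Y$ for some $K$-pair. Moreover, the $\cW$-orbits are the orbits of the family of fields $Y$ that come from $E|_\cW$-pairs.

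We use the orbit theorem of Sussmann \cite{suss}. It says that the orbits of a family of local vector fields are immersed submanifolds, and that their tangent spaces are spanned by the images of these fields under compositions of their flows. In particular, an orbit that is not meager is open. If the orbit of $q$ is open, then there are fields $Y_1,\dots,Y_m$ in the family such that
\begin{equation}\label{eq:chain}
t\mapsto e^{t_mY_m}\circ\dots\circ e^{t_1Y_1}(q)
\end{equation}
is a submersion at some $t^0\in\R^m$. To see this, choose a basis $(g_{i*}Y'_i)(q)$ of $T_qM$, where the $Y_i'$ belong to the family and the $g_i$ are compositions of flows, and compose the maps $g_i\circ e^{s_iY'_i}\circ g_i^{-1}$.

We also use the following consequence of the Frobenius theorem. Given a family of local vector fields and an open set $V$, pass to an open subset on which the span of all their iterated brackets has maximal rank. On a possibly smaller open set we get the alternative
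\begin{equation}\label{eq:alt}
\text{the family is bracket-generating, or it has a first integral $\phi$ with $d\phi\ne0$.}
\end{equation}

\section{Controllable distributions without flat points are of finite type}

\begin{thm}\label{thm:smooth}
Let $D$ be a smooth distribution that is $\cW$-controllable, where $\cW$ has no flat points. Then $\sym(D)/\ch(D)$ is finite-dimensional. Moreover:
\begin{enumerate}
\item If $r$ is odd, its dimension is at most $(n-r)\binom{2n}{n}$.
\item If $\cW$-curves are locally transitive on some non-empty open set, its dimension is at most $(n-r)\binom{3n}{n}$. If, in addition, $\cA$ has odd rank on $\cW$, it is at most $(n-r)\binom{2n}{n}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $O$ be the open dense orbit. By Corollary~\ref{cor:step}, if the infinite jet of $\bar X$ vanishes at one point of $O$, then it vanishes on all of $O$. Consequently,
\begin{equation}\label{eq:uc}
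\text{if $X\in\sym(D)$ and $\bar X$ vanishes on a non-empty open set, then $\bar X=0$.}
\end{equation}

Fix $q\in O$. Let $R_k$ be the set of points $q'$ such that $\bar X(q')=0$ for every $X\in\sym(D)$ with $j^k_q\bar X=0$. The sets $R_k$ are closed, and by Corollary~\ref{cor:step} they cover $O$. By the Baire theorem some $R_k$ has an interior point. By \eqref{eq:uc}, $\bar X$ is then determined by $j^k_q\bar X$. This proves finite dimensionality.

The space of $k$-jets of sections of $TM/D$ at a point has dimension $(n-r)\binom{n+k}{n}$. So for the bounds it remains to estimate $k$.

\smallskip
\emph{Proof of (1).} Here $\cW$ is open in $D^\perp$ and $\ell=1$. Suppose that $j^n_q\bar X=0$. For $0\le k\le n$ put
\[
Z_k=\{q'\in O: j^k_{q'}\bar X=0\},
\]
and let $d_k$ be the largest dimension of a submanifold contained in $Z_k$. Then $0\le d_n\le\dots\le d_0\le n$. By \eqref{eq:uc} it suffices to show that $d_0=n$. If this fails, then $d_k=d_{k-1}=d<n$ for some $k\geq1$.

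Let $\Omega$ be the union of all $d$-dimensional submanifolds of $Z_k$. We claim that a $\cW$-curve starting in $\Omega$ ends in $\Omega$. Let $S\subset Z_k$ be such a submanifold, let $\lambda\in\cW$ lie over $S$, and let $\lambda'$ be in the leaf of $\lambda$. A composition $\Phi$ of flows of sections of $E|_\cW$ takes $\lambda$ to $\lambda'$ and preserves $h_X$. Let $T$ be the image under $\Phi$ of a small neighborhood of $\lambda$ in $\pi^{-1}(S)$. Then $\dim T=d+n-r$, and $j^kh_X$ vanishes on $T$. By Lemma~\ref{lem:loss}, $\pi(T)\subset Z_{k-1}$.

Since $d_{k-1}=d$, the rank of $\pi|_T$ is everywhere at most $d$. It is also at least $d$, because the fibers of $\pi$ have dimension $n-r$. So near $\lambda'$ the manifold $T$ is an open subset of $\pi^{-1}(S')$, for some $d$-dimensional submanifold $S'\ni\pi(\lambda')$. Thus $j^kh_X$ vanishes on an open subset of every fiber over $S'$. As $h_X$ is linear on the fibers, $S'\subset Z_k$. This proves the claim.

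It follows that $\Omega=O$. Then $Z_k$ is open, which contradicts $d_k<n$.

\smallskip
\emph{Proof of (2).} Put $\ell=1$ if $\cA$ has odd rank on $\cW$, and $\ell=2$ otherwise. Let $\cW'\subset\cW$ be an open dense subset on which Lemma~\ref{lem:loss} holds with this $\ell$, and consider the fields $Y$ of all $E|_{\cW'}$-pairs. If $\phi$ is a first integral of these fields, then $d\phi$ vanishes on $\pi_*E$ over $\cW'$, and by density over $\cW$. So by \eqref{eq:alt} and local transitivity they are bracket-generating on some open set $U$.

We now argue as in Krener's theorem \cite{krener}. Take $q\in U$ and $S_0=\{q\}$. If $S_j\subset U$ is a submanifold of dimension $j<n$, then some field $Y$ is not tangent to it. Moving a small piece of $S_j$ by the flow of $Y$ gives a submanifold $S_{j+1}\subset U$ of dimension $j+1$. If $j_q^{\ell n}\bar X=0$, then Corollary~\ref{cor:step} gives $j^{\ell(n-j)}\bar X=0$ on $S_j$. As $S_n$ is open, $\bar X=0$ by \eqref{eq:uc}.
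\end{proof}

\begin{cor}\label{cor:odd}
Let $D$ be a smooth distribution with $\ch(D)=0$ that is controllable by regular abnormal extremal trajectories. Suppose that $m_D$ is odd, or that $r$ is even and the Pfaffian has no real linear factor on any fiber of $D^\perp$. Then $D$ is of finite type, and the group of diffeomorphisms preserving $D$ is a finite-dimensional Lie transformation group.
\end{cor}
\begin{proof}
The set where $\dim\cA=m_D$ has no flat points, so Theorem~\ref{thm:smooth} applies. The last statement follows from a theorem of Palais \cite[Theorem I.3.1]{kob}: a group of diffeomorphisms is a Lie transformation group if the generators of its one-parameter subgroups generate a finite-dimensional Lie algebra.
\end{proof}

\section{Finiteness criterion in the presence of flat points}

\subsection{Determining distributions}
At a flat point, $h_X|_\cR$ only sees $X$ modulo a distribution larger than $D$. The next proposition says when such partial information is enough.

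\begin{df}
Let $X\mapsto u_X$ be a linear map from $\sym(D)$ to the sections of a vector bundle over a neighborhood of a set $S\subset M$. We say that $u_X$ is \emph{finite on $S$} if, for every $k$, the symmetries with $j^ku_X=0$ at all points of $S$ form a subspace of finite codimension.

A distribution $H\supset D$ on an open set $U$ is \emph{determining} if an open dense subset of $U$ is covered by charts in each of which, for $u=\bar X$ or for $u=X$, and for some $p\ge1$,
\begin{equation}\label{eq:det}
\partial^\alpha u=\sum_{|\beta|<p}a_{\alpha\beta}\,\partial^\beta u+Q_\alpha(X\bmod H),\qquad|\alpha|=p,
\end{equation}
for all $X\in\sym(D)$. Here the matrices $a_{\alpha\beta}$ and the linear differential operators $Q_\alpha$ are smooth and independent of $X$.
\end{df}

\begin{prop}\label{prop:fin}
Consider a family of local vector fields that has an open orbit. Suppose that the domain of each field $Y$ carries a determining distribution $H_Y$ with the following property:
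\begin{itemize}
\item[$(*)$] if $\bar X$ is finite on a subset $S$ of this domain, then $X\bmod H_Y$ is finite on the union of the integral curves of $Y$ that meet $S$.
\end{itemize}
Then $\bar X$ is finite on some non-empty open set. In particular, if $D$ is real analytic, then $\sym(D)/\ch(D)$ is finite-dimensional.
\end{prop}
\begin{proof}
Choose $q$, $Y_1,\dots,Y_m$ and $t^0$ as in \eqref{eq:chain}. The submersion property survives small changes of $q$, and each point $q_j=e^{t^0_jY_j}\circ\dots\circ e^{t^0_1Y_1}(q)$ depends on $q$ through a local diffeomorphism. So we may assume that each $q_j$ lies in a chart where \eqref{eq:det} holds for $H_{Y_j}$. For small $\varepsilon$ the set
\[
S_j=\{e^{t_jY_j}\circ\dots\circ e^{t_1Y_1}(q):|t_i-t_i^0|<\varepsilon\text{ for all }i\}
\]
lies in the same chart. The set $S_m$ has interior points.

Clearly $\bar X$ is finite on $S_0=\{q\}$. Suppose that it is finite on $S_{j-1}$. By $(*)$, $X\bmod H_{Y_j}$ is finite on $S_j$. Fix $k$, and take $k'$ greater than $k$ plus the orders of all the $Q_\alpha$. The conditions
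\[
j^{k'}(X\bmod H_{Y_j})=0\ \text{ on }S_j,\qquad j^{p-1}_{q_j}u=0
\]
define a subspace of finite codimension. For $X$ in this subspace, \eqref{eq:det} shows that $j^{p-1}u$ satisfies a homogeneous linear ODE along any smooth curve in $S_j$. Every point of $S_j$ is joined to $q_j$ by such a curve, so $j^{p-1}u=0$ on $S_j$. Differentiating \eqref{eq:det}, we get $j^ku=0$ on $S_j$, and hence $j^k\bar X=0$ there. By induction, $\bar X$ is finite on $S_m$.

The last statement follows from the case $k=0$ by analytic continuation.
\end{proof}

\subsection{Proportional symmetries}

\begin{df}
Two symmetries $X_1,X_2$ of $D|_U$, where $U$ is open and non-empty, form a \emph{proportional pair} if $\bar X_1$ vanishes nowhere and $\bar X_2=\phi\bar X_1$ for a function $\phi$ with $d\phi\ne0$.
\end{df}

\begin{lem}\label{lem:line}
If $D$ has no proportional pair on any open set, then every locally defined distribution $H\supset D$ of rank at most $r+1$ is determining.
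\end{lem}
\begin{proof}
This is trivial for $H=D$, so let $\rank H=r+1$. We work locally on an open dense set where the bundle maps and spans below have constant rank.

Let $s$ be a section of $TM/D$, and lift it to a vector field $X_0$. For a section $C$ of $D$, the field $X_0+C$ is a symmetry if and only if $[X_0,\cdot\,]+[C,\cdot\,]=0$ in $\Hom(D,TM/D)$. The second term depends on $C$ algebraically. So $s$ is the class of a local symmetry if and only if $[X_0,\cdot\,]$ vanishes in the cokernel of the bundle map $C\mapsto[C,\cdot\,]$. This is a linear first order system on $s$.

Write $s=fe+g$, where $e$ spans $H/D$ and $g$ is a section of a complement, which we identify with $TM/H$. The system takes the form
\begin{equation}\label{eq:PQ}
P_if=Q_ig,
\end{equation}
where the $P_i$ are scalar operators of order at most one, that is, sections of $TM\oplus\R$. Equations of this form imply $[P_i,P_j]f=(P_iQ_j-P_jQ_i)g$. Let $\cP\subset TM\oplus\R$ be the subbundle spanned by the $P_i$ and their iterated commutators. Its sections are closed under commutators. For each section $P$ of $\cP$ there is an operator $Q$ such that $Pf=Qg$ for all solutions of \eqref{eq:PQ}.

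If $\cP$ contains the operator $1$, then $f=Qg$. If $\cP$ projects onto $TM$, then we have equations $\partial_if+b_if=Q'_ig$ for all $i$. In both cases \eqref{eq:det} holds with $u=\bar X$ and $p=1$.

Otherwise $\cP$ projects isomorphically onto an integrable distribution of rank $d<n$. In suitable coordinates $\cP$ is spanned by operators $\partial_i+b_i$, $i\le d$. Their commutators are sections of $\cP$ of order zero, so they vanish. Hence $b_i=\partial_ib$ for some function $b$. Then $f=\exp(-b)$ and $f=x_n\exp(-b)$ both solve \eqref{eq:PQ} with $g=0$. They give a proportional pair, contrary to the assumption.
\end{proof}

\begin{thm}\label{thm:crit}
Let $D$ be a real analytic distribution that has an open $\cR$-orbit.
\begin{enumerate}
\item If $D$ has no proportional pair on any open set, then $\sym(D)/\ch(D)$ is finite-dimensional.
\item If $D$ has a proportional pair on $U$, then $\sym(D|_U)/\ch(D|_U)$ is infinite-dimensional.
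\end{enumerate}
In particular, suppose that $\cR$-curves are locally transitive on $M$. Then $D|_U$ is of finite type for every connected open $U$ if and only if no open set carries a non-zero Cauchy characteristic field or a proportional pair.
\end{thm}
\begin{proof}
(1) For an $E$-pair $(Y,\theta)$ define $H_Y$ by
\[
H_Y^\perp(q)=T_{\theta(q)}\cR_q\subset D_q^\perp .
\]
Then $H_Y\supset D$ has rank at most $r+1$, so it is determining by Lemma~\ref{lem:line}.

Let us check $(*)$. If $j^{k+1}\bar X=0$ on $S$, then $j^{k+1}(h_X|_\cR)=0$ on $\theta(S)$. By Lemma~\ref{lem:noether} the same holds on $\theta(S')$, where $S'$ is the union of the integral curves of $Y$ that meet $S$. Any section $\eta$ of $H_Y^\perp$ is locally of the form $B\circ\theta$ for a section $B$ of $F$, and then $\eta(X)=(Bh_X)\circ\theta$. So $j^k(X\bmod H_Y)=0$ on $S'$. Now Proposition~\ref{prop:fin} applies.

(2) Write $X_2=\phi X_1+C$ with $C\in D$. Since $X_1$ and $X_2$ are symmetries,
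\begin{equation}\label{eq:rk1}
[C,v]\equiv(v\phi)X_1\pmod D\qquad\text{for all }v\in D.
\end{equation}
It follows that $\psi(\phi)X_1+\psi'(\phi)C$ is a symmetry for every function $\psi$ of one variable. Its class modulo $D$ is $\psi(\phi)\bar X_1$.

For the last statement, note that by \eqref{eq:alt} every $D|_U$ has an open orbit.
\end{proof}

\begin{rem}
The criterion can be checked without solving differential equations. Let $D$ be bracket-generating, so that $C\ne0$ at generic points. By \eqref{eq:rk1}, $C\in\ker\omega_\lambda$ whenever $\lambda(X_1)=0$. Hence for even $r$ the linear form $\lambda(X_1)$ divides the Pfaffian. If the Pfaffian is non-zero, this leaves at most $r/2$ candidates for the line $H/D$, and for each of them one computes the bundle $\cP$ of Lemma~\ref{lem:line}. Relation \eqref{eq:rk1} is an integrable form of the rank one condition in Tanaka theory \cite{tan,DR,krug}.
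\end{rem}

\section{Finite type distributions via arbitrary singular curves}

We now drop all regularity assumptions on the extremals. The following lemma is a weak version of the stratification of $D^\perp$ due to Belotto da Silva, Parusi\'nski and Rifford (see \cite[\S1.1]{BPR} and the references there).

\begin{lem}\label{lem:strat}
Let $D$ be real analytic, and let its singular curves be locally transitive on $V\neq\emptyset$. Then on some connected open set $U\subset V$ there are analytic vector fields $Y_1,\dots,Y_m$ and nowhere vanishing analytic sections $\theta_1,\dots,\theta_m$ of $D^\perp$ such that $\theta_{i*}Y_i\in N$ and the $Y_i$ are bracket-generating.
\end{lem}
\begin{proof}
Over a small coordinate cube in $V$ all data are globally subanalytic, since they are polynomial along the fibers. Every globally subanalytic set is a finite disjoint union of globally subanalytic analytic submanifolds \cite{vdDM}. On such a submanifold $\Sigma\subset D^\perp$ the ranks of $N\cap T\Sigma$ and of $\pi|_\Sigma$ are locally constant outside a closed globally subanalytic subset of smaller dimension. By induction on dimension, the complement of the zero section splits into finitely many analytic submanifolds $\Sigma$ on which both ranks are constant.

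The pieces on which $\pi$ is not a submersion have subanalytic images of measure zero, and such sets are nowhere dense. So over a smaller open set $\pi$ is a submersion on every piece.

Consider the analytic $(N\cap T\Sigma)$-pairs $(Y,\theta)$, for all pieces $\Sigma$. Suppose that the fields $Y$ have a first integral $\phi$ with $d\phi\neq0$ on some open set. Then $d\phi$ vanishes on every $\pi_*(N\cap T\Sigma)$ there. An abnormal extremal is tangent, at almost every time $t$, to the piece in which it lies, because almost every $t$ is an accumulation point of the set of times spent in that piece. So $\phi$ is constant along all singular curves, which is impossible. By \eqref{eq:alt}, finitely many of the fields $Y$ are bracket-generating on some open set.
\end{proof}

We also need a standard fact from Riquier--Janet theory \cite{riq,janet}. Let $Pu=0$ be a linear system of PDEs with analytic coefficients. Then near each point of an open dense set one of the following holds:
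\begin{itemize}
\item the germs of analytic solutions at every point form an infinite-dimensional space;
\item for some $p$ there are identities $\partial^\alpha u=\sum_{|\beta|<p}a_{\alpha\beta}\partial^\beta u+Q_\alpha Pu$, $|\alpha|=p$, valid for all $u$, with analytic matrices $a_{\alpha\beta}$ and analytic linear differential operators $Q_\alpha$.
\end{itemize}
The two cases correspond to infinitely and finitely many parametric derivatives in a passive form of the system.

\begin{thm}\label{thm:all}
Let $D$ be a real analytic distribution whose singular curves are locally transitive on some non-empty open set. If $D$ is not of finite type, then some open set $U$ carries an analytic distribution $H$, with $D\subset H\subsetneq TU$, such that:
\begin{enumerate}
\item every symmetry of $D$ on an open subset of $U$ preserves $H$;
\item at some point, the germs of symmetries of $D$ that are sections of $H$ form an infinite-dimensional space.
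\end{enumerate}
In particular, $H$ has non-zero local Cauchy characteristic fields.
\end{thm}
\begin{proof}
Take $U$ and $(Y_i,\theta_i)$ from Lemma~\ref{lem:strat}. Let $H_i^\perp(q)$ be the span of the values at $q$ of all forms
\begin{equation}\label{eq:lie}
L_{Z_1}\cdots L_{Z_p}\theta_i,\qquad p\ge0,
\end{equation}
where the $Z_j$ are germs of symmetries at $q$. Its dimension is lower semi-continuous in $q$. After shrinking $U$ we may therefore assume that each $H_i^\perp$ is a bundle, with a frame of forms \eqref{eq:lie} in which all $Z_j$ are defined on $U$. Then $D\subset H_i\subsetneq TU$, and $H_i$ satisfies (1). The restriction $\sym(D)\to\sym(D|_U)$ is injective, so we may replace $M$ by $U$.

Suppose that no $H_i$ satisfies (2). Applying the Riquier--Janet alternative to the system $[X,D]\subset D$, $X\in H_i$, we see that $H_i$ is determining, with $u=X$.

Let us check $(*)$. Suppose that $\bar X$ is finite on $S$, and let $S'$ be the union of the integral curves of $Y_i$ that meet $S$. By Lemma~\ref{lem:noether}, $\theta_i(X)=h_X\circ\theta_i$ is a first integral of $Y_i$, so it is finite on $S'$. Next, if $\eta(X)$ is finite on $S'$ and $Z\in\sym(D)$, then so is
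\[
(L_Z\eta)(X)=Z\bigl(\eta(X)\bigr)-\eta([Z,X]).
\]
Indeed, the preimage of a subspace of finite codimension under $\operatorname{ad}Z\colon\sym(D)\to\sym(D)$ has finite codimension. By induction on $p$ in \eqref{eq:lie}, $X\bmod H_i$ is finite on $S'$.

By Proposition~\ref{prop:fin}, $\sym(D)/\ch(D)$ is finite-dimensional. The ideal $\ch(D)$ consists of sections of $H_1$, so it is finite-dimensional as well. This is a contradiction.
\end{proof}

Near a generic point, such an $H$ is the pullback of a proper distribution on the leaf space of its Cauchy characteristics. So the only obstruction is that $D$ maps invariantly to a proper distribution on a manifold of smaller dimension.

\begin{cor}
Let $D$ be a singular transitive real analytic distribution with a transitive symmetry group. Suppose that no locally defined distribution $H$, with $D\subset H\subsetneq TM$, that is preserved by all local symmetries of $D$ has non-zero Cauchy characteristic fields. Then $D$ is of finite type.
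\end{cor}
\begin{proof}
The differentials of the local functions that are constant along singular curves span an invariant integrable codistribution. It has constant rank by homogeneity. Singular curves stay in its leaves, so this rank is zero. Thus singular curves are locally transitive, and Theorem~\ref{thm:all} applies.
\end{proof}

\section{Examples and discussion}

\subsection{Singular transitive distributions of infinite type}
The three distributions below are polynomial, bracket-generating and without Cauchy characteristics. Each has an infinite-dimensional space of complete symmetries, so each gives a negative answer to Problem V.

In the first two examples $D$ is given by forms $\theta_i=dz_i-\alpha_i$, where the $\alpha_i$ involve only the remaining coordinates and the $d\alpha_i$ have constant coefficients. On $D^\perp$ we then have $\sigma=\sum(du_i\wedge\theta_i+u_i\,d\theta_i)$. Hence $N(\lambda)$ consists of the vectors that are annihilated by all $du_i$ and project to $\ker\omega_\lambda$.

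\begin{ex}\label{ex:prod}
Let $D$ be the product of two standard contact distributions $\ker\theta_1$, $\ker\theta_2$ on $\R^{2k+1}\times\R^{2k+1}$. The form $\omega_\lambda=u_1d\theta_1+u_2d\theta_2$ is degenerate exactly when $u_1u_2=0$. For $u_1=0$ its kernel is the first contact distribution, and for $u_2=0$ it is the second. So $m_D=2k$, and every horizontal curve that moves in only one factor is a regular abnormal trajectory. Any two points are joined by at most two such curves. On the other hand, every contact vector field of either factor is a symmetry. Thus the first case of Corollary~\ref{cor:odd} fails for every positive even value of $m_D$.
\end{ex}

In this example $\cR$ has several components, and $\cA+F$ is bracket-generating on none of them. The next example satisfies every assumption of Theorem~\ref{thm:DZ} except $E^0=0$.

\begin{ex}\label{ex:twelve}
On $\R^{12}$, with coordinates $x,y,w\in\R^3$ and $a,b,z\in\R$, let $D$ be the rank $8$ distribution annihilated by
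\[
\vartheta=dw-\tfrac12(x\times dx-y\times dy),\qquad\theta=dz-x\cdot dy-a\,db .
\]
Let $\lambda=\mu\cdot\vartheta+u\theta$. A vector of $D$ with components $(\xi,\eta,\alpha,\beta)$ along $(x,y,a,b)$ lies in $\ker\omega_\lambda$ if and only if
\[
\mu\times\xi=u\eta,\qquad\mu\times\eta=u\xi,\qquad u\alpha=u\beta=0 .
\]
These equations give $u^2|\xi|^2=-|\mu\times\xi|^2$. So for $u\neq0$ the kernel is trivial, and $\ch(D)=0$. For $u=0$ and $\mu\ne0$ the kernel is $\R\mu\oplus\R\mu\oplus\R^2$. Hence $\cR=\widetilde W_D=\{u=0,\ \mu\ne0\}$ is connected, and $m_D=4$.

As $\mu$ varies, the kernels span $D$. Since $\omega_\lambda\neq0$ for $\lambda\ne0$, we have $D+[D,D]=TM$. Therefore $\cA+F$ is bracket-generating, and any two points are joined by a concatenation of regular abnormal trajectories. However, for every function $f(a,b)$ the field
\[
f_b\,\partial_a-f_a\,\partial_b+(f-af_a)\,\partial_z
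\]
preserves $\vartheta$ and $\theta$.
\end{ex}

The last example shows that regularity of the extremals cannot be dropped from Corollary~\ref{cor:odd}, even in rank $3$.

\begin{ex}
On $\R^6$ let $D$ be annihilated by
\[
\theta_1=dy_0-y\,dx,\qquad\theta_2=dt-y^2dx,\qquad\theta_3=dv_0-v\,dx .
\]
It is spanned by $\partial_y$, $\partial_v$ and $Y=\partial_x+y\partial_{y_0}+y^2\partial_t+v\partial_{v_0}$, and these fields are bracket-generating. A horizontal curve $\gamma$ is singular if $i_{\dot\gamma}d\theta=0$ for a nowhere vanishing section $\theta$ of $D^\perp$. For the integral curves of $\partial_y$ take $\theta=\theta_3$, and for those of $\partial_v$ take $\theta=\theta_1$. For an integral curve of $Y$ lying in $\{y=c\}$ take $\theta=\theta_2-2c\theta_1$. So $D$ is singular transitive on every connected open set. Yet $\psi(x)\partial_{v_0}+\psi'(x)\partial_v$ is a symmetry for every function $\psi$.
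\end{ex}

\subsection{Discussion}

\subsubsection{Growth of the bound}
For each $n\ge7$, Doubrov and Zelenko \cite{DZ20} construct a bracket-generating rank $3$ distribution on an $n$-dimensional manifold with $\rank(D+[D,D])=6$ and
\[
\dim\sym(D)=\operatorname{Fib}_{n-1}+n+2,
\]
where $\operatorname{Fib}_k$ is the $k$th Fibonacci number. For such a distribution the map $\lambda\mapsto\omega_\lambda$ is onto $\Lambda^2D_q^*$. So every line in $D_q$ is the kernel of $\omega_\lambda$ for some regular $\lambda$. Hence $D$ is tangent to all $\cR$-orbits, and there is only one orbit. Thus the bound $(n-r)\binom{2n}{n}<n4^n$ of Theorem~\ref{thm:smooth} cannot be replaced by a subexponential one. For odd rank the optimal base of the exponential lies between $(1+\sqrt5)/2$ and $4$. We have not determined it.

\subsubsection{Remaining restrictions}
For a smooth distribution with flat points, the proof of Theorem~\ref{thm:crit}(1) only shows that the restrictions of the sections $\bar X$ to some open set span a finite-dimensional space. Theorem~\ref{thm:all} assumes local transitivity, which we have deduced from singular transitivity only for homogeneous distributions. Finally, the theorem of Palais used in Corollary~\ref{cor:odd} gives no information on the number of connected components of the symmetry group.

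\end{document}
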